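\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}

\title{Calabi--Yau manifolds without unipotent monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some non-rigid Calabi--Yau manifolds have no degeneration with maximally unipotent monodromy. We consider the weaker question whether there is always a degeneration with infinite monodromy, and show that the answer is negative in every dimension $n\geq 4$. In our examples the monodromy group of the whole moduli space contains no unipotent element other than the identity. The moduli space can be a Zariski open subset of a compact Shimura curve, and it can also have arbitrarily large dimension. The same construction gives Calabi--Yau manifolds whose moduli are uniformized by non-arithmetic triangle groups.
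\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a \emph{Calabi--Yau manifold} of dimension $n\geq 3$. By this we mean a simply connected smooth complex projective variety with trivial canonical bundle and $h^{p,0}(X)=0$ for $0<p<n$. Given an ample class $L$, let $\M(X,L)$ be the connected component of the moduli stack of polarized manifolds that contains $(X,L)$. It is of finite type \cite{Vi}. By the Bogomolov--Tian--Todorov theorem it is smooth of dimension $h^{n-1,1}(X)$. We denote by
\[
\Gamma(X,L)\subset \operatorname{GL}(H^*(X,\Q))
\]
its monodromy group. A \emph{degeneration} of $X$ is a polarized smooth projective family over a punctured disc whose fibres belong to some $\M(X,L)$.

\subsection{Formulation of the main results}

Elliptic curves and polarized K3 surfaces have degenerations with monodromy of infinite order. Mirror symmetry suggested that a non-rigid Calabi--Yau manifold should even have a maximally unipotent degeneration (cf.\ \cite{Mor}). Rohde \cite{Ro} showed that this is false. This leaves the weakest form of the expectation: \emph{does every non-rigid Calabi--Yau manifold have a degeneration with infinite monodromy?} We answer this question for $n\geq 4$.

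A smooth projective family of Calabi--Yau manifolds is called \emph{complete} if its Kodaira--Spencer map is an isomorphism at every point. Let $\BB^d$ be the complex $d$-ball, and let $\Delta(p,q,s)$ be the triangle group acting on $\BB^1$.

\begin{theorem}\label{t1}
For every $n\geq 4$ there is a Calabi--Yau $n$-fold $X$ with $h^{n-1,1}(X)=1$ that has the following properties.
\begin{itemize}
\item[(i)] For every ample $L$, all elements of $\Gamma(X,L)$ are semisimple. In particular, every degeneration of $X$ has monodromy of finite order on $H^*(X,\Q)$.
\item[(ii)] $X$ is a fibre of a complete family over $\PP^1\setminus\{0,1,\infty\}$. Up to scale, this curve with its Weil--Petersson metric is the compact Shimura curve $\BB^1/\Delta(5,5,5)$ with its three elliptic points removed.
\end{itemize}
\end{theorem}

Property (i) does not bound the number of moduli.

\begin{theorem}\label{t2}
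For every prime $p\geq 5$ there is a Calabi--Yau manifold $X$ of dimension $n=p-1$, with $h^{n-1,1}(X)=(p-3)/2$, that has property {\rm (i)} of Theorem \ref{t1}.
\end{theorem}

Both results come from realizing hypergeometric systems by complete families. Our third theorem gives more such realizations. Let $M_{0,m}$ be the moduli space of $m$ distinct ordered points on $\PP^1$.

\begin{theorem}\label{t3}
Let $N=2r+1\geq 5$ and $m\geq 4$. Let $k_1,\dots,k_m\in\{1,r,r+1,2r\}$ have sum $2N$. Then there is a complete family of Calabi--Yau $N$-folds over $M_{0,m}$ whose Weil--Petersson metric is, up to scale, the pull-back of the metric of $\BB^{m-3}$ by the Deligne--Mostow period map with weights $k_i/N$.
\end{theorem}

For $N=5$ this covers every system of Deligne--Mostow weights with denominator $5$. Our construction gives nothing in dimension three, and we leave the question open there.

\subsection{Applications to Weil--Petersson geometry}

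Ooguri and Vafa \cite{OV} conjectured that moduli spaces of string vacua have infinite diameter. For the complex structure moduli alone this can fail: Monnee \cite[\S 2.4.1]{Mon} discusses a threefold with $h^{2,1}=1$ all of whose boundary points are at finite distance. Finite distance is weaker than finite monodromy, because a conifold point of a threefold has finite distance and infinite monodromy (see \cite{Wa}). Our theorems give the following.

\begin{corollary}\label{c1}
If $X$ is as in Theorem \ref{t1} or Theorem \ref{t2}, then the Weil--Petersson completion of $\M(X,L)$ is compact for every $L$.
\end{corollary}

\begin{corollary}\label{c2}
Up to scaling the Weil--Petersson metric, the following hold.
\begin{itemize}
\item[(i)] For every odd $N\geq 5$, the non-arithmetic curve $\BB^1/\Delta(N,\infty,\infty)$ with its elliptic point removed is the base of a complete family of Calabi--Yau $N$-folds.
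\item[(ii)] The complement of a divisor in a compact quotient of $\BB^2$ is the base of a complete family of Calabi--Yau fivefolds. These fivefolds have property {\rm (i)} of Theorem \ref{t1}.
\end{itemize}
\end{corollary}

\subsection{Earlier work}

Threefolds without maximally unipotent monodromy were found by Rohde \cite{Ro} and studied further by Garbagnati--van Geemen \cite{GG} and Cynk--van Straten \cite{CvS}. The work closest to ours is that of Sheng--Xu--Zuo \cite{SXZ}, which builds on Dolgachev--Kond\=o \cite{DK}. They construct complete families with hypergeometric periods in every odd dimension $n\geq 3$. Their weights are all equal, and unipotent monodromy appears when half of the points collide. Lam--Tripathy \cite{LT} use the fact that most of those families are not Shimura families. Yu--Zheng \cite{YZ} obtain further arithmetic ball quotients from cyclic covers of degree $3$, $4$ and $6$. We know of no earlier non-rigid example with finite monodromy in all degenerations, and of none uniformized by a non-arithmetic lattice.

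Three of our ingredients are borrowed. It is classical that a definite Galois conjugate excludes unipotent elements (cf.\ \cite{DM}). Twisting by an auxiliary Calabi--Yau variety with an automorphism goes back to Borcea and Voisin (see \cite{CH}). The codimension two blow-ups in Section \ref{sec:res} are the resolution of binomial hypersurfaces from \cite[\S 2]{SXZ}. The new point is a smooth crepant model for branch points of weight $(N+1)/2N$. Three such points make the second eigenspace definite. For prime $N$, this one fact removes both the unwanted deformations and the unipotent elements.

\section{Hypergeometric local systems}

Throughout, $N=2r+1\geq 5$ and $\zeta=e^{2\pi i/N}$, and $\langle x\rangle$ is the fractional part of $x$. We fix $k_1,\dots,k_m$ as in Theorem \ref{t3} and put $T=M_{0,m}$. Note that $1,r,r+1,2r$ are all prime to $N$. For a cyclic cover given by an equation $\eta^N=g$, the \emph{$a$-th sector} of its cohomology is the subspace on which $\eta\mapsto\zeta\eta$ acts by $\zeta^{-a}$.

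\subsection{Covers of the line}

We represent $\lambda\in T$ by points with $(\lambda_1,\lambda_2,\lambda_3)=(0,1,\infty)$. Consider the cover
\[
\eta^N=\prod_{i\neq 3}(t-\lambda_i)^{k_i}
\]
of $\PP^1\setminus\{\lambda_1,\dots,\lambda_m\}$. For $1\leq a\leq N-1$, its $a$-th sector is a local system $V_a$ on $T$. We recall the following from \cite{DM,Lo}.
\begin{itemize}
\item[(H1)] $V_a$ lies in degree one, has rank $m-2$, and is pure of weight one, with $h^{1,0}(V_a)=\sum_i\langle ak_i/N\rangle-1$. It carries an invariant Hermitian form of signature $(h^{1,0},h^{0,1})$.
\item[(H2)] In particular $V_1$ has signature $(1,m-3)$. The line $V_1^{1,0}$ defines a local biholomorphism from the universal cover of $T$ to $\BB^{m-3}$, the \emph{Deligne--Mostow period map}.
\item[(H3)] Let $m=4$, and suppose that the numbers $|1-(k_i+k_4)/N|$ for $i=1,2,3$ are $1/p,1/q,1/s$, with $p,q,s\in\Z\cup\{\infty\}$. Then the period map identifies $T$ with the complement of the elliptic points in $\BB^1/\Delta(p,q,s)$. For $N=5$ and $k=(2,2,2,2,2)$, it identifies $T$ with the complement of a divisor in a compact quotient of $\BB^2$.
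\end{itemize}
Since $\sum k_i=2N$, (H1) gives
\begin{equation}\label{V2}
h^{1,0}(V_2)=3-\#\{i\ |\ k_i>N/2\}.
\end{equation}

\begin{lemma}\label{semisimple}
If $N$ is prime and $V_2$ is definite, then every element of $\pi_1(T)$ acts semisimply on every $V_a$.
\end{lemma}
\begin{proof}
The action on $V_2$ is unitary, hence semisimple. The representations $V_a$ are defined over $\Q(\zeta)$ and are Galois conjugate to one another. Galois conjugation preserves semisimplicity.
\end{proof}

\subsection{Fermat factors}\label{sec:fermat}

A \emph{Fermat factor} is a space $\PP^d$ with $d+2$ hyperplanes $\{\xi_j=0\}$ in general position, carrying weights $0<l_j<N$ that are prime to $N$ and have sum $(d+1)N$. The cover $\eta^N=\prod_j\xi_j^{l_j}$ of the complement of the hyperplanes is a quotient of an open subset of the Fermat hypersurface. For $a\neq 0$, its $a$-th sector is an eigenspace in the cohomology of that hypersurface, for a character with no trivial entry. By \cite[\S 7]{D2} it is a line in degree $d$, of Hodge type $(d-q,q)$, where
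\begin{equation}\label{q}
q=\sum_j\langle -al_j/N\rangle-1 .
\end{equation}
We use three Fermat factors:
\begin{itemize}
\item[$F_1$:] $\PP^1$, with weights $r+1,\ r+1,\ 2r$;
\item[$F_2$:] $\PP^r$, with one weight $r+1$ and $r+1$ weights $2r$;
\item[$F_3$:] $\PP^{N-2}$, with $N$ weights $2r$.
\end{itemize}
For each of them \eqref{q} gives $q=0$ if $a=1$ and $q=1$ if $a=2$. For $F_3$ it gives $q=a-1$ for all $a$.

\section{The Calabi--Yau manifolds and their cohomology}

Let $\Pi$ be a product of any number of copies of $F_3$ and at most one further factor, equal to $F_1$ or $F_2$. The empty product is allowed. If some $k_i$ equals $r$, we require $\Pi=F_1$. In this section we construct a family of Calabi--Yau manifolds over $T$ of dimension
\[
n=N-1+\dim\Pi .
\]
We work with a fixed $\lambda\in T$ until the end of Section \ref{sec:res}.

A \emph{stratum} of a simple normal crossing (snc) divisor is the set of points lying on exactly a given, possibly empty, set of its components. We say that a variety is \emph{of Tate class} if its class in the Grothendieck ring of varieties is a polynomial in $\LL=[\mathbb{A}^1]$.

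\subsection{The base}

On $\Lambda=\PP^1\times\Pi$, let $\D$ be the sum of the fibres $\{t=\lambda_i\}$ with weights $k_i$ and of the weighted hyperplanes pulled back from the factors of $\Pi$. Let $\Lambda^\circ$ be the complement of $\D$. The equations of these divisors define an $N$-canonical form with pole divisor $\D$, so $NK_\Lambda+\D\sim 0$. This relation is preserved if we blow up the intersection of two components of weights $l,l'$ and give the exceptional divisor the weight $l+l'-N$. We modify $\Lambda$ in two steps.

First suppose that $k_i=r$ for some $i$. Then $\Lambda=\PP^1\times\PP^1$, and the three horizontal curves $H_1,H_2,H_3$ have weights $r+1,r+1,2r$. For each such $i$, we blow up the point $H_1\cap\{t=\lambda_i\}$ and contract the strict transform of the fibre. The new fibre has weight $0$. The curves $H_2$ and $H_3$ cross transversally at a point of it, and $H_1$ meets it at another point.

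Next we blow up all intersections of two components of weight $r+1$. Each of them is the intersection of a fibre with a horizontal divisor, and they are pairwise disjoint. The exceptional divisors have weight $1$.

We obtain a smooth projective rational variety $B$. Let $D_1,D_2,D_3$ be the reduced unions of the components of weight $1$, $r+1$, $2r$ respectively. The construction shows that:
\begin{itemize}
\item[(B1)] $D=D_1+D_2+D_3$ is snc, and $D_1$ and $D_2$ are smooth;
\item[(B2)] $NK_B+D_1+(r+1)D_2+2rD_3\sim 0$;
\item[(B3)] $B\setminus D$ is the disjoint union of $\Lambda^\circ$ and one copy of $\G$ for each $i$ with $k_i=r$;
\item[(B4)] all strata of $D$ are of Tate class.
\end{itemize}
Let $s_1,s_2,s_3$ be the sections defining $D_1,D_2,D_3$. We fix the equivalence (B2) by the $N$-canonical form above.

\subsection{The singular model}

Let $A\to B$ be the split $\PP^N$-bundle whose homogeneous coordinates are sections of the following line bundles:
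\begin{align*}
x_1,\dots,x_r&:\ \OO(1), & z_0&:\ \OO(1)\otimes\OO(-D_1-D_2),\\
z_1,\dots,z_r&:\ \OO(1)\otimes\OO(-D_2), & y&:\ \OO(1)\otimes\OO(K_B+D_3).
\end{align*}
Put
\begin{equation}\label{model}
\begin{gathered}
u=s_1z_0+z_1+\dots+z_r,\qquad R=x_1+\dots+x_r-s_2u,\\
\varphi=\frac{y^N}{s_3\,x_1\cdots x_r\,z_0\cdots z_r}.
\end{gathered}
\end{equation}
Here $R$ is a section of $\OO(1)$, and $\varphi$ is a rational function by (B2). Let $Y=\{R=0\}$, and let $P$ be the pole divisor of $\varphi$. The divisor $P$ is reduced. The class $-K_A$ is the sum of the coordinate divisors minus $K_B$, so
\begin{equation}\label{can}
K_A+P+Y\sim 0 .
\end{equation}
On $A$, and on each of its blow-ups below, $\Phi$ denotes the member ``$\varphi=1$'' of the pencil spanned by the zero divisor and the pole divisor of $\varphi$. Our singular model is $X_0=\Phi\cap Y\subset A$. It has dimension $\dim B+N-2=n$.

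Let $U\subset X_0$ be the open set where $y\,s_1s_2\neq 0$. On $U$ put
\[
\xi_0=s_1s_2z_0,\qquad \xi_j=s_2z_j,\qquad \xi_{r+j}=-x_j\qquad (1\leq j\leq r),
\]
and $\eta=(-1)^r s_3\,\xi_0\cdots\xi_{2r}/y$. The equations of $U$ become
\begin{equation}\label{U}
\xi_0+\dots+\xi_{2r}=0,\qquad \eta^N=s_1\,s_2^{\,r+1}s_3^{\,2r}\,(\xi_0\cdots\xi_{2r})^{2r}.
\end{equation}
Thus $U$ is a connected cyclic \'etale cover of $(B\setminus D)\times F_3^\circ$, where $F_3^\circ$ is the complement of the hyperplanes in $F_3$. Let $U_0\subset U$ be the part lying over $\Lambda^\circ$.

\subsection{The crepant resolution}\label{sec:res}

We say that $Y$ is \emph{transversal} at a point if it is smooth there and has normal crossings with the support of $\operatorname{div}\varphi$. We use the same term on blow-ups of $A$.

\begin{lemma}\label{two}
There is a composition $A_2\to A$ of two blow-ups, with centres in $\{y=0\}$, that has the following properties. Let $Y_2$ be the strict transform of $Y$, and put $X_2=\Phi\cap Y_2$.
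\begin{itemize}
\item[(i)] The divisor of $\varphi$ on $A_2$ has snc support, its pole divisor $P_2$ is reduced, and $K_{A_2}+P_2+Y_2\sim 0$.
\item[(ii)] $Y_2$ is transversal at all points of $X_2$ outside a closed set $\Sigma_3$ of dimension less than $n$. Near $\Sigma_3$, the variety $X_2$ is smooth and the zero divisor of $\varphi$ is smooth and reduced.
\item[(iii)] The intersection of $Y_2$ with every stratum of the support of $\operatorname{div}\varphi$ is of Tate class.
\end{itemize}
\end{lemma}

\begin{proof}
We compute in homogeneous coordinates, with local trivializations on $B$. Transversality at a point means that $dR$ is not in the span of the differentials of the components of $\operatorname{div}\varphi$ through that point. We use the following observation.

\smallskip
$(*)$ \emph{At a point with $z\neq 0$ and $u=0$, the differential $du$ is not in the span of $ds_2$, $dy$, the $dx_j$, the $dz_j$ with $z_j=0$, and the differentials of the components of $D_3$.}
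\smallskip

Indeed, if $z_j\neq 0$ for some $j\geq 1$, then $du$ involves $dz_j$. Otherwise $z_0\neq 0$ and $s_1=0$. Then $du$ involves $ds_1$, and we apply (B1).

Consider a point of $X_0$. If some $x_j\neq 0$, then $dR$ involves $dx_j$, and $Y$ is transversal. If $x=0$, then $y=0$, and so $z\neq 0$. If moreover $s_2\neq 0$, then $u=0$, and $Y$ is transversal by $(*)$. The remaining points form the smooth subvariety
\[
\Sigma_1=\{x_1=\dots=x_r=s_2=y=0\},
\]
which has codimension $r+2$ in $A$.

Blow up $\Sigma_1$. The exceptional divisor has discrepancy $r+1$, while $P$ and $Y$ have multiplicities $r$ and $1$ along $\Sigma_1$. Hence \eqref{can} holds for the strict transforms. The function $\varphi$ vanishes to order $N-r$ on the exceptional divisor. There are three kinds of charts, in which primes denote the new coordinates.

\emph{The $s_2$-chart.} The equation of $Y$ is $x_1'+\dots+x_r'=u$. If some $x_j'\neq 0$, then $Y$ is transversal because of the term $dx_j'$. Otherwise $u=0$, and the argument for $(*)$ applies.

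\emph{The $x_1$-chart, and likewise the $x_j$-charts.} The equation is $1+x_2'+\dots+x_r'=s_2'u$. If some $x_j'\neq 0$, we conclude as before. Otherwise $s_2'u=1$, so the differential of the equation involves $ds_2'$. Since $\{s_2'=0\}$ is not a component of $\operatorname{div}\varphi$, we again have transversality.

\emph{The $y$-chart.} We get back \eqref{model} in the variables $x',s_2',y,z$, with the exponent $N$ replaced by $N-r=r+1$. The points over $\Sigma_1$ that lie in no other chart form the smooth closed subvariety $\Sigma_2=\{x'=s_2'=y=0\}$.

Now blow up $\Sigma_2$. The same computation applies, and $\varphi$ vanishes to order $1$ on the new exceptional divisor. Both centres are intersections of components of the snc divisor formed by $\operatorname{div}\varphi$ and $\{s_2=0\}$, or by its total transform. This proves (i).

Transversality can now fail only on $\Sigma_3=\{x''=s_2''=y=0\}$, in the last $y$-chart. This set has dimension $n-r$. In that chart the zero divisor of $\varphi$ is $\{y=0\}$ with multiplicity one, and $X_2$ is given by
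\[
y=s_3\,x_1''\cdots x_r''\,z_0\cdots z_r,\qquad x_1''+\dots+x_r''=s_2''u .
\]
The second equation can be solved for $x_r''$, and then the first for $y$. So $X_2$ is smooth there, which proves (ii).

For (iii), refine the stratification by adding the divisors $\{s_1=0\}$ and $\{s_2=0\}$. The blow-ups are toric in the variables $s_2,x,z,y$. Hence a refined stratum is, Zariski locally over a stratum of $D$, the product of that stratum with a torus. On it, the equation of $Y_2$ is the sum of those of the terms $x_j$, $-s_2z_j$, $-s_1s_2z_0$ that do not vanish there after removal of the exceptional factors. Up to units on the base, the ratios of these terms to one of them are part of a basis of the characters of the torus. So the fibre of the intersection with $Y_2$ is the whole torus, or is empty, or is the product of a torus with a variety $\{1+\tau_1+\dots+\tau_e=0\}\subset\G^e$. All of these are of Tate class, and (iii) follows from (B4).
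\end{proof}

We now remove the base locus of the pencil. Choose a component $Z_a$ of the zero divisor $Z$ and a component $P_b$ of the pole divisor that meet, and blow up $Z_a\cap P_b$. We replace $Y$ by its \emph{total} transform.

The exceptional divisor is not a pole of $\varphi$. So the pole divisor stays reduced, and the relation $K+P+Y\sim0$ is preserved. The strict transform of $P_b$ is isomorphic to $P_b$, and the effective divisor $Z|_{P_b}$ decreases by $Z_a\cap P_b$. After finitely many steps $P_b$ is therefore disjoint from $Z$, and it stays so under later steps. Treating the $P_b$ one at a time, we reach a smooth projective variety $A'\to A_2$ on which $\varphi$ is a morphism to $\PP^1$. Let $Y'$ be the total transform of $Y_2$, and put
\[
X=\varphi^{-1}(1)\cap Y'\subset A' .
\]

We record the effect of a single step. Let $\alpha$ and $\beta$ be local equations of $Z_a$ and $P_b$, and write the equation of $\Phi$ as $\alpha M=\beta M'$. The new $\Phi$ is given by $\alpha'M=\beta'M'$, where $[\alpha':\beta']=[\alpha:\beta]$. Hence it maps isomorphically to the old one, except over
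\begin{equation}\label{theta}
\Theta=\{\alpha=\beta=M=M'=0\},
\end{equation}
where it is a Zariski locally trivial $\PP^1$-bundle. The set $\Theta$ is a union of strata. It is empty wherever $Z$ is smooth and reduced, and $Z$ remains smooth and reduced there after the step.

\begin{proposition}\label{smooth}
$X$ is a smooth irreducible projective variety of dimension $n$ with trivial canonical bundle. It contains $U_0$ as an open subset, and $X\setminus U_0$ is of Tate class.
\end{proposition}

\begin{proof}
By the last remark and Lemma \ref{two}(ii), the map $X\to X_2$ is an isomorphism near $\Sigma_3$, and $X$ is smooth there.

Over the open set where $Y_2$ is transversal, $Y'$ is smooth, because we have only blown up intersections of components of an snc divisor to which it is transversal. The action of $\C^*$ that scales $y$ preserves $R$ and all the centres, so it lifts to $Y'$. Its generating vector field $\theta$ satisfies $\theta\varphi=N\varphi$. Thus $\varphi|_{Y'}$ is a submersion along $\varphi=1$ over this open set. It follows that $X$ is smooth of dimension $n$. The divisor $\varphi^{-1}(1)$ is linearly equivalent to the pole divisor, so adjunction gives $K_X\sim 0$.

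All centres lie over $\{y=0\}$, so $U$ is open in $X_2$ and in $X$. The complement $X_2\setminus U$ has two parts.
\begin{itemize}
\item[(a)] The points with $y\neq 0$ and $s_1s_2=0$. Here $R$ does not involve $z_0$, and $\varphi=1$ determines $z_0$. Over each stratum of $D$, what remains is one linear equation in nonzero coordinates. This part has dimension at most $n-1$ and is of Tate class.
\item[(b)] The intersection $Y_2\cap Z\cap P_2$. It has dimension less than $n$ by Lemma \ref{two}(ii), and it is of Tate class by Lemma \ref{two}(iii).
\end{itemize}
Every component of $X_2$ has dimension at least $n$, so $U$ is dense in $X_2$. The map $X\to X_2$ is surjective with connected fibres. Hence $X$ is connected, and so irreducible.

A step of the resolution adds $\LL\cdot[Y\cap\Theta]$ to the class of $\Phi\cap Y$. We stratify by the total transform of the support of $\operatorname{div}\varphi$. Then each new stratum is isomorphic to an old one or is a $\G$-bundle over an old one. So Lemma \ref{two}(iii) persists, and $X\setminus U$ is of Tate class.

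Finally, $U\setminus U_0$ lies over the curves $\G$ in (B3). Let $\tau$ be a coordinate on such a curve that vanishes on $H_1$. Over this curve, \eqref{U} takes the form $\eta^N=c\,\tau^{r+1}\prod\xi_j^{2r}$ with $c\neq 0$. Since $r+1$ is prime to $N$, this variety is a $\G$-bundle over $F_3^\circ$. It is therefore of Tate class.
\end{proof}

The sequence of modifications does not depend on $\lambda$, and all centres are smooth over $T$ when $\lambda$ varies. So we may carry out the construction over $T$. The result $\X$ is cut out by two equations in a smooth projective $T$-scheme, and its fibres are the smooth varieties $X$, of codimension two. Hence $\X\to T$ is smooth and projective.

\subsection{The cohomology}

For $1\leq a\leq N-1$, let $J_a$ be the tensor product of the $a$-th sectors of the factors of $\Pi\times F_3$. It is a line of weight $n-1$ that does not depend on $\lambda$. Put
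\[
\VV=\bigoplus_{a=1}^{N-1}V_a\otimes J_a .
\]

\begin{proposition}\label{cohom}
As a variation of Hodge structure over $T$, we have $H^*(X,\C)\cong\VV\oplus\KK$. Here $\VV$ lies in degree $n$, and $\KK$ consists of classes of types $(p,p)$ and has finite monodromy.
\end{proposition}

\begin{proof}
By \eqref{U} and the K\"unneth formula,
\[
H^*(U_0,\C)=\VV\oplus H^*(\Lambda^\circ\times F_3^\circ,\C).
\]
The space $\Lambda^\circ\times F_3^\circ$ is a product of complements of hyperplane arrangements, so its $H^i$ has type $(i,i)$. Therefore the lowest weight part $W_iH^i(U_0)$ equals $\VV$ for $i=n$, and it vanishes for all other $i>0$. The restriction $H^i(X)\to W_iH^i(U_0)$ is surjective \cite[3.2.17]{D1}. Let $\KK$ be the sum of $H^0(X)$ and the kernels of these restrictions.

Consider the Hodge--Deligne polynomial $E(\,\cdot\,;v,w)$, which is additive and sends $\LL$ to $vw$. We work modulo polynomials in $vw$. Proposition \ref{smooth} and Poincar\'e duality on $U_0$ give
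\[
E(X)\equiv E(U_0)\equiv(-1)^n\sum h^{p,q}(\VV)\,v^pw^q .
\]
Each $H^i(X)$ is pure, so there is no cancellation between degrees. Hence $h^{p,q}(\KK)=0$ for $p\neq q$.

The local system $\KK$ is defined over $\Q$, and in each degree it has a definite polarization and an invariant lattice. So its monodromy is finite. The extension of $\VV$ by $\KK$ splits by the semisimplicity theorem \cite[4.2.6]{D1}.
\end{proof}

\begin{proposition}\label{cy}
$X$ is a Calabi--Yau manifold.
\end{proposition}

\begin{proof}
By Propositions \ref{smooth} and \ref{cohom}, it remains to prove that $\pi_1(X)=1$. The general fibre of $X\to B$ is smooth, projective, and birational to
\[
Q=\{y^N=\xi_0\cdots\xi_{2r},\ \ \xi_0+\dots+\xi_{2r}=0\}\subset\PP^N .
\]
The variety $Q$ is the quotient of the Fermat hypersurface of degree $N$ in $\PP^{N-1}$, which is simply connected, by the group of diagonal matrices with entries in $\mu_N$ and determinant $1$. This group is generated by the permutations of $\operatorname{diag}(\zeta,\zeta^{-1},1,\dots,1)$, and these have fixed points. Hence $Q$ is simply connected \cite{Ar}. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}, so the general fibre is simply connected.

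The generic fibre of $X_0\to B$ has a smooth rational point: take $y=x_1=0$, and take the other coordinates nonzero with $R=0$. By the Lang--Nishimura lemma, $X\to B$ has a rational section. It is defined on an open set $B'$ whose complement has codimension at least two, so $\pi_1(B')=\pi_1(B)=1$.

Let $B''\subset B'$ be a dense open set over which $X$ is smooth. The section induces an isomorphism $\pi_1(B'')\cong\pi_1(X|_{B''})$. The latter group surjects onto $\pi_1(X)$, and the composite factors through $\pi_1(B')=1$.
\end{proof}

\section{The monodromy groups}

\subsection{Completeness}

\begin{proposition}\label{complete}
Suppose that $\Pi$ is not a point, or that $h^{1,0}(V_2)=0$. Then $h^{n-1,1}(X)=m-3$, and $\X\to T$ is complete. Its Weil--Petersson metric is, up to scale, the pull-back of the metric of $\BB^{m-3}$ by the Deligne--Mostow period map.
\end{proposition}

\begin{proof}
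Since $n\geq 4$, the summand $\KK$ does not contribute to $H^{n-1,1}(X)$. Let $J_a$ have type $(n-1-q_a,q_a)$. By Section \ref{sec:fermat}, we have $q_1=0$ and $q_a\geq a-1$. Moreover $q_2\geq 2$ if $\Pi$ is not a point. So the sectors with $a\geq 3$ do not contribute to $H^{n,0}$ or $H^{n-1,1}$. Under either hypothesis, the sector $a=2$ does not contribute either. Hence
\[
H^{n,0}(X)=V_1^{1,0}\otimes J_1,\qquad H^{n-1,1}(X)=V_1^{0,1}\otimes J_1 .
\]
The second space has dimension $m-3=\dim T$.

By (H2), the derivative of the line $H^{n,0}$ is injective on each tangent space of $T$. This derivative factors through the Kodaira--Spencer map, whose target $H^1(X,T_X)$ is isomorphic to $H^{n-1,1}(X)$. So the Kodaira--Spencer map is an isomorphism.

The Weil--Petersson form is the curvature of the Hodge metric on $H^{n,0}$. Since $J_1$ is constant, it equals the curvature of $V_1^{1,0}$, which is a constant multiple of the pull-back of the K\"ahler form of the ball.
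\end{proof}

\subsection{From the family to the moduli space}

\begin{proposition}\label{moduli}
Assume the hypothesis of Proposition \ref{complete}. Suppose also that $N$ is prime and $V_2$ is definite. Then for every fibre $X$ and every ample $L$:
\begin{itemize}
\item[(i)] all elements of $\Gamma(X,L)$ are semisimple;
\item[(ii)] every degeneration of $X$ has monodromy of finite order;
\item[(iii)] the Weil--Petersson completion of $\M(X,L)$ is compact.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{semisimple} and Proposition \ref{cohom}, every element of $\pi_1(T)$ acts semisimply on $H^*(X,\C)$.

We have $h^{2,0}(X)=0$, and the monodromy on $H^2$ is finite. So $L$ extends to a relative polarization over a connected finite \'etale cover $T'$ of a Zariski neighbourhood of the given point of $T$. By completeness, the classifying map $T'\to\M(X,L)$ is \'etale. The target is smooth and connected, so this map is dominant, and the image of $\pi_1(T')$ has finite index in $\pi_1(\M(X,L))$. Thus every element of $\Gamma(X,L)$ has a positive power that is semisimple. An invertible complex matrix with this property is itself semisimple, which proves (i).

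The monodromy of a degeneration lies in some $\Gamma(X,L)$, and it is quasi-unipotent \cite[(4.5)]{Sch}. A semisimple quasi-unipotent operator has finite order. This proves (ii).

For (iii), Selberg's lemma allows us to replace $T'$ by a finite \'etale cover with torsion-free monodromy group. Choose a smooth compactification of $T'$ with snc boundary. The local monodromies have finite order, so they are trivial. By Griffiths' extension theorem \cite[Theorem 9.5]{Gr}, the variation of Hodge structure extends over the boundary. Hence the Weil--Petersson form extends to a smooth semipositive form on a compact manifold, and $T'$ is totally bounded. The map $T'\to\M(X,L)$ is a local isometry with dense image. So $\M(X,L)$ is totally bounded as well.
\end{proof}

\subsection{The case $k=(3,3,3,1)$}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $N=5$, so that $r=2$, and take $k=(3,3,3,1)$. The factors $F_1,F_2,F_3$ have dimensions $1,2,3$. We can therefore choose $\Pi$ of any dimension $n-4\geq 0$. By \eqref{V2} we have $h^{1,0}(V_2)=0$, so $V_2$ is definite. Propositions \ref{cy}, \ref{complete} and \ref{moduli} give a complete family of Calabi--Yau $n$-folds over $M_{0,4}$ with $h^{n-1,1}=1$ and property (i).

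The three numbers in (H3) all equal $1/5$. The group $\Delta(5,5,5)$ is cocompact, and it is arithmetic by Takeuchi's list \cite{Ta}. This proves (ii).
\end{proof}

\subsection{The case of three weights $r+1$}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $N=p$, let $\Pi$ be a point, and take
\[
k=(r+1,\ r+1,\ r+1,\ \underbrace{1,\dots,1}_{r-1}).
\]
The sum of the weights is $4r+2=2N$, and $m=r+2$. Again \eqref{V2} gives $h^{1,0}(V_2)=0$. So $X$ is a Calabi--Yau manifold of dimension $p-1$ with $h^{n-1,1}=r-1=(p-3)/2$, and Proposition \ref{moduli} applies.
\end{proof}

In this case and the previous one, Proposition \ref{moduli}(iii) gives Corollary \ref{c1}.

\subsection{The case $\Pi=F_1$}

\begin{proof}[Proof of Theorem \ref{t3}]
The choice $\Pi=F_1$ is allowed for every $k$ in the statement, and it gives $n=N$. The theorem follows from Propositions \ref{cy} and \ref{complete}.
\end{proof}

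\begin{proof}[Proof of Corollary \ref{c2}]
For (i), take $k=(r,r,r+1,r+1)$. The three numbers in (H3) are $0,0,1/N$, so the uniformizing group is $\Delta(N,\infty,\infty)$. It is not arithmetic for $N\geq 5$, by \cite{Ta}.

For (ii), take $N=5$ and $k=(2,2,2,2,2)$, and apply (H3). Here $V_2$ has rank $3$, and $h^{1,0}(V_2)=3$ by \eqref{V2}. So $V_2$ is definite, and Proposition \ref{moduli} applies.
\end{proof}

\end{document}
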